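\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SW}{SW}
\newcommand{\SpinC}{\mathrm{Spin}^{c}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\spincu}{\mathfrak{u}}
\newcommand{\HM}{HM_{\mathrm{red}}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\tb}{\mathrm{tb}}

\title[Seifert Fibered Spaces in Surfaces of General Type]
{On Embedding Seifert Fibered Spaces in Surfaces of General Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Seifert fibered space splits some complex surface of
general type into two pieces with $b_2^+>0$ if and only if it has an
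orientable hyperbolic base and a horizontal foliation. This contains
the non-splitting theorem of Ozsv\'ath and Szab\'o for circle bundles
of genus $g$ and Euler number $|n|\geq 2g-1$. We also obtain an
obstruction outside their range: when a minimal surface of general
type is split along a circle bundle with $|n|=2g-2$, one piece has
$b_2^+\leq 2$. This bound is sharp, and there is no bound when
$|n|\leq 2g-4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Write $X=X_1\#_Y X_2$ for a splitting of a closed, oriented
four-manifold along a smoothly embedded, connected three-manifold $Y$.
Call the splitting {\em essential} if $b_2^+(X_1)$ and $b_2^+(X_2)$
are both positive. We prove the following classification.

\begin{theorem}
\label{thm:Seifert}
For a closed, oriented Seifert fibered space $Y$, the following are
equivalent.
\begin{enumerate}
\item Some complex surface of general type has an essential splitting
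along $Y$.
\item Some minimal complex surface of general type has an essential
splitting along $Y$.
\item The base orbifold of $Y$ is orientable and hyperbolic, and $Y$
carries a horizontal foliation.
\item The reduced monopole Floer homology of $Y$ with $\Z/2\Z$
coefficients is non-zero.
\end{enumerate}
If these conditions fail, then every embedded copy of $Y$ in a surface
of general type separates it, and one of the two sides has $b_2^+=0$.
\end{theorem}

A horizontal foliation is a codimension one foliation transverse to
the fibers. Its existence can be read off from the Seifert invariants
(Theorem~\ref{thm:Foliations} below). Let $Y(n,g)$ be the oriented
boundary of the disk bundle of Euler number $n$ over a Riemann surface
of genus $g>0$. By the Milnor-Wood theorem, $Y(n,g)$ has no horizontal
foliation precisely when $|n|\geq 2g-1$. Thus
Theorem~\ref{thm:Seifert} contains the main theorem of Ozsv\'ath and
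Szab\'o in~\cite{OS}, which excludes essential splittings of surfaces
of general type along these bundles.

When $g\geq 2$ and $|n|=2g-2$, essential splittings exist. The $K3$
surface also splits along this bundle, into a neighborhood of a curve
of genus $g$ and its complement. Our second result says that in a
minimal surface of general type, one side is no larger than the
corresponding piece of $K3$.

\begin{theorem}
\label{thm:Borderline}
Let $X$ be a minimal surface of general type, with canonical class
$K_X\in H^2(X;\Z)$. Suppose that $X=X_1\#_Y X_2$ is an essential
splitting with $\partial X_1=Y=Y(2g-2,g)$ and $g\geq 2$. Then one of
the following holds:
\begin{enumerate}
\item $K_X|_{X_1}=0$, \ $b_2^+(X_1)=1$, and $\chi(X_1)\leq 2-2g$;
\item $K_X|_{X_2}=0$, \ $b_2^+(X_2)\leq 2$, and $\chi(X_2)\leq 2g+22$.
\end{enumerate}
In particular, if $|n|\geq 2g-2$, no minimal surface of general type
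splits along $Y(n,g)$ into two pieces with $b_2^+>2$.
\end{theorem}

The constant $2$ cannot be lowered, and for $|n|\leq 2g-4$ no constant
will do:

\begin{theorem}
\label{thm:Examples}
Let $g\geq 2$.
\begin{enumerate}
\item If $|n|=2g-2$, some minimal surface of general type splits along
$Y(n,g)$ into two pieces with $b_2^+\geq 2$.
\item If $|n|\leq 2g-4$, then for every $N$ some minimal surface of
general type splits along $Y(n,g)$ into two pieces with $b_2^+\geq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two observations which will be used again. First, if a
closed four-manifold $Z$ is the union of compact submanifolds $M$ and
$M'$ along their common boundary, then
\begin{equation}
\label{eq:Bplus}
b_2^+(Z)-b_2(M')\leq b_2^+(M)\leq b_2^+(Z)-b_2^+(M').
\end{equation}
Indeed, the classes supported in $M$ form the kernel of
$H^2(Z;\R)\rightarrow H^2(M';\R)$, and they are orthogonal to those
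supported in $M'$.

Second, Lisca and Mati\'c~\cite{LM} proved that every Stein domain of
complex dimension two embeds holomorphically in a smooth projective
surface with ample canonical bundle. If $W$ is a Stein domain, so is
the boundary connected sum $W\natural W$. Embedding the latter, we
find:
\begin{enumerate}
\item[$(*)$] for every Stein domain $W$, there is a minimal surface of
general type of the form $W\#_{\partial W}X_2$, with
$b_2^+(X_2)\geq b_2^+(W)$.
\end{enumerate}

We may assume $n\geq 0$. For (1), take a $K3$ surface containing a
smooth ample curve of genus $g$. The complement of a tubular
neighborhood of the curve is a Stein domain with $b_2^+=2$ and
boundary $-Y(2g-2,g)$, and $(*)$ applies.

For (2) with $n=0$, cut $\Sigma_g\times\Sigma_{2h}$ along
$\Sigma_g\times\gamma$, where $h$ is large and $\gamma$ divides
$\Sigma_{2h}$ into two pieces of genus $h$. For $1\leq n\leq 2g-4$, we
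use Theorem~A of Baykur, Monden and Van Horn-Morris~\cite{BMV}: on a
surface of genus $g$ with $n$ boundary components, the boundary
multitwist is a product of $\ell$ positive Dehn twists along
non-separating curves, for arbitrarily large $\ell$. Such a product
defines a relatively minimal Lefschetz fibration $Z\rightarrow S^2$
with $n$ disjoint sections of square $-1$. Let $W$ be the complement
of a neighborhood of these sections and a regular fiber. Then $W$ is a
Stein domain~\cite{LP,AO} with boundary $-Y(n,g)$. We have
$\chi(Z)=4-4g+\ell$, and $c_1^2(Z)\geq 4-4g$ by~\cite{Stip}, so
$$6\bigl(1-b_1(Z)+b_2^+(Z)\bigr)=c_1^2(Z)+\chi(Z)\geq 8-8g+\ell.$$
By~\eqref{eq:Bplus}, $b_2^+(W)\geq b_2^+(Z)-n-1$, which tends to
infinity with $\ell$. Now apply $(*)$.
\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{thm:Seifert} does not require the
Euler number to be large compared with the Euler characteristic of the
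base orbifold. For instance, it applies to every Seifert fibered space
over a non-orientable surface.
\end{remark}

For rational homology spheres, the obstruction in
Theorem~\ref{thm:Seifert} was known. Those which fail~(3) are
$L$-spaces, by Lisca and Stipsicz~\cite{LS} and Boyer, Gordon and
Watson~\cite{BGW}. An $L$-space cannot split a symplectic
four-manifold essentially~\cite{OSsymp}, nor lie in one without
separating it~\cite{Muk}. In the other direction, \cite{LS} gives
symplectic fillings with $b_2^+>0$. What Theorem~\ref{thm:Seifert}
adds is the classification for arbitrary $b_1$, and the realization of
the splittings in complex surfaces. When $b_1>0$ the statement is
special to general type: the bundles $Y(n,1)$ split elliptic surfaces
essentially~\cite{OS}. Our proof combines the analysis of basic
classes from~\cite{OS} with a vanishing theorem for Floer homology. The
covering argument for non-separating embeddings follows Agol and
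Lin~\cite{AL} and Mukherjee~\cite{Muk}. The Stein domains we need are
built by Gompf's method~\cite{Gompf}; see also~\cite{CM} for recent
work on fillings of Seifert fibered spaces.

Closest to Theorem~\ref{thm:Borderline} are the results of Li, Mak and
Yasui~\cite{LMY} and of Sivek and Van Horn-Morris~\cite{SV}, which
bound the topology of exact symplectic fillings of unit cotangent
bundles. From them we take the idea of closing up with a piece of $K3$
and applying the parity theorem of~\cite{MS,Bauer,Li}. There, the
canonical class is controlled by exactness. Here $Y$ is only smoothly
embedded, and the canonical class is controlled by a product formula
for Seiberg-Witten invariants, of the kind used in~\cite{SS} for
$\Sigma(2,3,11)$.

Section~\ref{sec:Vanishing} contains the vanishing theorem. In
Section~\ref{sec:Existence} we construct splittings and prove
Theorem~\ref{thm:Seifert}. In Section~\ref{sec:Rigidity} we deduce
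Theorem~\ref{thm:Borderline} from a more general rigidity theorem.

\section{The Vanishing Theorem}
\label{sec:Vanishing}

We first fix notation and state the results we rely on. All Floer
groups have coefficients in $\F=\Z/2\Z$. For a closed four-manifold
$X$ with $b_2^+>1$, let $\SW(X,\spinc)\in\F$ be the mod $2$
Seiberg-Witten invariant if $c_1(\spinc)^2=2\chi+3\sigma$, and zero
otherwise. It is unchanged by conjugation $\spinc\mapsto\bar\spinc$.
We call $\spinc$ {\em basic} if $\SW(X,\spinc)=1$.

A minimal surface of general type with $b_2^+>1$ has exactly two basic
$\SpinC$ structures: the canonical one and its conjugate. Their first
Chern classes are $\mp K$, where the canonical class $K$ has $K^2>0$.
On a blow-up with exceptional classes $E_i$, the first Chern class
identifies the basic structures bijectively with the classes
$\pm K+\sum\pm E_i$ (see~\cite{Brussee,FM,FS}).

Let $\HM(Y)$ be the reduced monopole Floer homology of $Y$, summed
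over all $\SpinC$ structures~\cite{KM}. It is finite-dimensional and
dual to $\HM(-Y)$. By~\cite{KLT}, it is isomorphic to the reduced
Heegaard Floer homology $HF^+(Y)/U^N HF^+(Y)$, $N\gg 0$. A compact
$\SpinC$ four-manifold $(M,\spinc)$ with connected boundary and
$b_2^+(M)>0$ has a relative invariant
$\psi(M,\spinc)\in\HM(\partial M)$. For an essential splitting
$X=X_1\#_Y X_2$, one has
\begin{equation}
\label{eq:Pairing}
\sum_{\{\spinc\,:\,\spinc|_{X_1}=\spinc_1,\ \spinc|_{X_2}=\spinc_2\}}
\SW(X,\spinc)
=\langle\psi(X_1,\spinc_1),\psi(X_2,\spinc_2)\rangle.
\end{equation}
This is the pairing theorem of Kronheimer and
Mrowka~\cite[Sections~3.6 and~27]{KM}, with the composition law
applied to one pair $(\spinc_1,\spinc_2)$ at a time, as
in~\cite{KMOS}.

For rational numbers $r_i=\beta_i/\alpha_i$ in lowest terms, with
$\alpha_i>0$, let $Y(g;b;r_1,\ldots,r_k)$ be the result of
$(-1/r_i)$-surgeries on $k$ fibers of $Y(b,g)$; we now allow $g=0$.
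Every oriented Seifert fibered space with orientable base has this
form. Its Euler number is $e=b+\sum r_i$, which changes sign with the
orientation. If $e\neq 0$, then $b_1=2g$ and the torsion subgroup of
$H_1$ has order $|e|\prod\alpha_i$. If $e=0$, the manifold is the
mapping torus of a periodic diffeomorphism of a horizontal surface, so
it has a horizontal foliation. Integers can be transferred between $b$
and the $r_i$, and we call the invariants {\em normalized} if
$0<r_i<1$ for all $i$.

\begin{theorem}[\cite{EHN,JN,Naimi,LS}]
\label{thm:Foliations}
Let $Y=Y(g;b;r_1,\ldots,r_k)$, with normalized invariants and
$e\geq 0$.
\begin{enumerate}
\item If $g>0$, then $Y$ has a horizontal foliation if and only if
$b\leq 2g-2$.
\item If $g=0$ and $e>0$, then $Y$ has a horizontal foliation if and
only if it is not an $L$-space. This happens exactly when either
$b\leq -2$, or else $b=-1$, $k\geq 3$ and, after reordering the $r_i$,
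there are coprime integers $0<a<m$ with
\begin{equation}
\label{eq:Realizable}
r_1<\frac{a}{m}<1-r_2,\qquad r_i<\frac1m\quad\text{for } i\geq 3.
\end{equation}
\end{enumerate}
\end{theorem}

We can now state the vanishing theorem.

\begin{theorem}
\label{thm:Vanishing}
If a closed, oriented Seifert fibered space $Y$ fails Condition~(3) of
Theorem~\ref{thm:Seifert}, then $\HM(Y)=0$.
\end{theorem}

When the base is orientable and $e\neq 0$, there is a general
description of $HF^+(Y)$ in~\cite{OSrat}. We use instead an induction
which handles non-orientable bases as well. It starts from the
following part of the calculation in~\cite[Section~5.2]{OSint}, whose
derivation we recall.

\begin{prop}[Ozsv\'ath-Szab\'o]
\label{prop:Bundles}
If $g\geq 1$ and $n\geq 2g-1$, then $\HM(Y(n,g))=0$. If $g\geq 2$,
then $\dim\HM(Y(2g-2,g))\leq 1$.
\end{prop}

\begin{proof}
Since tori generate $H_2(Y(n,g))$, the adjunction inequality shows
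that only torsion $\SpinC$ structures contribute. The manifold
$Y(n,g)$ is $n$-surgery on the Borromean knot in
$\#^{2g}(S^1\times S^2)$. The knot complex $C$ has zero differential,
and it is free over $\F[U,U^{-1}]$ with $\binom{2g}{g+j}$ generators
in filtration level $(0,j)$. Put $A_s=C\{\max(i,j-s)\geq 0\}$ and
$B_s=C\{i\geq 0\}$. The surgery formula of~\cite{OSint} identifies
$HF^+(Y(n,g))$ with the homology of the mapping cone of
$$v+h\colon\bigoplus_{s\in\Z}A_s\longrightarrow\bigoplus_{s\in\Z}B_s.$$
Here $v_s\colon A_s\rightarrow B_s$ is the projection, and
$h_s\colon A_s\rightarrow B_{s+n}$ is the projection to $C\{j\geq s\}$
followed by an isomorphism. Both maps are surjective. Moreover $v_s$
is bijective for $s\geq g$, $h_s$ is bijective for $s\leq -g$, and
$\ker v_{g-1}\cong\F$.

The cone splits according to the residue of $s$ modulo $n$. Suppose
$n\geq 2g-2$. After cancelling the bijective maps, each residue class
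leaves a single $A_s$, on which $U$ is surjective. The only exception
is the class of $g-1$ when $n=2g-2$, which leaves
$$H=\ker\bigl(v_{g-1}+h_{1-g}\colon A_{g-1}\oplus A_{1-g}
\longrightarrow B_{g-1}\bigr).$$
The exact sequence
$0\rightarrow\ker v_{g-1}\rightarrow H\rightarrow A_{1-g}\rightarrow 0$
shows that $H/U^NH$ has dimension at most one.
\end{proof}

For the induction, set
$$\nu(Y)=2^{b_1(Y)}\cdot|\mathrm{Tors}\,H_1(Y;\Z)|,$$
and call $Y$ {\em small} if $\dim\HFa(Y)\leq\nu(Y)$. The small
rational homology spheres are the $L$-spaces. They include the
spherical space forms~\cite{OSlens} and their connected sums. A
{\em triad} consists of the Dehn fillings of a manifold with torus
boundary along three slopes, any two of which meet once.

\begin{lemma}
\label{lem:Small}
\leavevmode
\begin{enumerate}
\item Suppose the triple cup product on $H^1(Y;\Z)$ vanishes. Then $Y$
is small if and only if $\HM(Y)=0$.
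\item Let $Y,Y',Y''$ be a triad with $\nu(Y)=\nu(Y')+\nu(Y'')$. If
$Y'$ and $Y''$ are small, so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a torsion $\SpinC$ structure $\spinct$, the hypothesis in (1)
implies that $HF^\infty(Y,\spinct)$ has rank $2^{b_1(Y)}$ over
$\F[U,U^{-1}]$; see~\cite{Lidman}. Hence
$\dim\HFa(Y,\spinct)=2^{b_1(Y)}+2c$, where $c$ is the number of finite
cyclic summands of the $\F[U]$-module $HF^-(Y,\spinct)$. The reduced
group vanishes exactly when $c=0$. For non-torsion $\spinct$, all of
$HF^+(Y,\spinct)$ is reduced, and it vanishes exactly when
$\HFa(Y,\spinct)$ does. Summing over $\spinct$ gives (1). Part (2)
follows from the surgery exact triangle~\cite{OSprop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Vanishing}]
A fraction $\beta/\alpha$ with $\alpha>1$ has two Farey parents
$\beta'/\alpha'$ and $\beta''/\alpha''$. These lie between
$\lfloor\beta/\alpha\rfloor$ and $\lceil\beta/\alpha\rceil$, and
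satisfy
$$(\alpha,\beta)=(\alpha',\beta')+(\alpha'',\beta''),\qquad
\alpha'\beta''-\alpha''\beta'=1.$$
Replacing one Seifert invariant by each of its parents therefore
produces a triad. We distinguish four cases.

\smallskip
\noindent{\em Case 1: the base is orientable of genus $g>0$, and there
is no horizontal foliation.} Orient $Y$ so that $e\geq 0$. By
Theorem~\ref{thm:Foliations}, $Y$ belongs to the family
$$Y(g;b;r_1,\ldots,r_k),\qquad b\geq 2g-1,\quad r_i\geq 0.$$
Each member has $e>0$, so its first cohomology comes from the base and
its triple cup product vanishes. We show by induction on
$\prod\alpha_i$ that each member is small. If all $\alpha_i=1$, this
follows from Proposition~\ref{prop:Bundles} and
Lemma~\ref{lem:Small}(1). Otherwise, replace a non-integral $r_j$ by
its parents. Both resulting manifolds lie in the family, and
$\nu=2^{2g}e\prod\alpha_i$ is linear in $(\alpha_j,\beta_j)$. So
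Lemma~\ref{lem:Small}(2) completes the induction, and $\HM(Y)=0$.

\smallskip
\noindent{\em Case 2: the base is a connected sum of $h\geq 1$
projective planes.} The group $H_1(Y;\Z)$ has generators
$c_1,\ldots,c_h,q_1,\ldots,q_k$ and the fiber $f$, with relations of
the form
$$2f=0,\qquad \alpha_iq_i+\beta_if=0,\qquad
2\sum c_j+\sum q_i=bf.$$
Thus $b_1=h-1$ and $\nu=2^{h+1}\prod\alpha_i$. As $f$ is torsion, the
triple cup product again vanishes. The induction of Case~1 reduces us
to showing that $Y$ is small when it is a circle bundle. For this we
induct on $h$. If $h=1$, then $Y$ is a spherical space form or
$\mathbb{RP}^3\#\mathbb{RP}^3$, and so it is small.

If $h>1$, choose a M\"obius band in the base with non-orientable
complement, and let $N\subset Y$ be its preimage. This is the twisted
$I$-bundle over the Klein bottle. It has a second Seifert fibration,
over the disk, with invariants $\frac12,\frac12$. Let $N_r$ be
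obtained by changing these invariants to $\frac12,r$. We can
parametrize slopes on $\partial N$ so that the fiber of the second
fibration has slope $\infty$ and the rational longitude of $N_r$ has
slope $\frac12+r$. Since $2f=0$ in $H_1(N;\Z)$, the original fiber $f$
has slope $1$. Now $N_0$ and $N_1$ are solid tori whose meridians have
slopes $\frac12$ and $\frac32$, and each of these meets $f$ once. So
replacing $N$ by $N_0$ or $N_1$ turns $Y$ into a circle bundle over a
sum of $h-1$ projective planes. These two bundles form a triad with
$Y$. Each has $\nu=2^h$, while $\nu(Y)=2^{h+1}$, so $Y$ is small.

\smallskip
\noindent{\em Case 3: the base is a sphere, and there is no horizontal
foliation.} Then $e\neq 0$, and $Y$ is an $L$-space by
Theorem~\ref{thm:Foliations}.

\smallskip
\noindent{\em Case 4: the base orbifold is orientable but not
hyperbolic, and there is a horizontal foliation.} If the orbifold
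Euler characteristic is positive, then $Y$ is $S^1\times S^2$ or a
spherical space form, and $\HM(Y)=0$. If it is zero, then $Y$ is
finitely covered by some $Y(n,1)$ with a horizontal foliation. This
forces $n=0$, and so $e=0$. Up to orientation, $Y$ is then either
$T^3$, whose reduced Floer homology vanishes~\cite{OSabs}, or one of
\begin{gather*}
Y(0;-2;\tfrac12,\tfrac12,\tfrac12,\tfrac12),\qquad
Y(0;-1;\tfrac13,\tfrac13,\tfrac13),\\
Y(0;-1;\tfrac12,\tfrac14,\tfrac14),\qquad
Y(0;-1;\tfrac12,\tfrac13,\tfrac16).
\end{gather*}
These have $b_1=1$, and torsion of order $4,3,2,1$ respectively.
Replace the last invariant $1/\alpha$ by its parents $0$ and
$1/(\alpha-1)$. In each case we obtain two spherical space forms, both
having first homology of that same order. Lemma~\ref{lem:Small} gives
$\HM(Y)=0$.
\end{proof}

The next proposition turns this vanishing into an obstruction. Its
first step, finding a basic class which is alone in its orbit, is a
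variant of the argument in~\cite{OS}.

\begin{prop}
\label{prop:Obstruction}
Let $Y$ be a closed, connected, oriented three-manifold with
$\HM(Y)=0$, embedded in a surface of general type $X$. Then $Y$
separates $X$, and the splitting is not essential.
\end{prop}

\begin{proof}
Suppose first that $Y$ splits $X$ essentially. The sums
in~\eqref{eq:Pairing} run over the orbits of
$\delta H^1(Y;\Z)\subset H^2(X;\Z)$, where $\delta$ is the
Mayer-Vietoris coboundary, and they all vanish. We obtain a
contradiction by finding an orbit with exactly one basic structure.

Let $I=\delta H^1(Y;\R)$. The intersection form vanishes on $I$,
because $I$ is spanned by the duals of surfaces in $Y$, and these can
be pushed off $Y$. Let $V\subset H^2(X;\R)$ be spanned by the
canonical class $K$ of the minimal model and the exceptional classes
$E_i$. The form on $V$ is non-degenerate with one positive direction,
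so $\dim(I\cap V)\leq 1$. If $I\cap V=0$, no two basic structures
share an orbit. Otherwise $I\cap V$ is spanned by a class of square
zero. This can be scaled to the form $v=K+\sum a_iE_i$, and some
$a_j\neq 0$. Choose a basic class $c=K+\sum\epsilon_iE_i$ with
$\epsilon_ja_j<0$. If $c'$ were another basic class in its orbit, then
$c-c'$ would be a non-zero multiple of $v$, and comparing coefficients
of $K$ would give $c-c'=2v$. But the coefficient of $E_j$ in $c-c'$ is
$0$ or $2\epsilon_j$, and neither equals $2a_j$. So $c$ is alone in
its orbit.

Now suppose that $Y$ does not separate. Let $X^{(m)}$ be the $m$-fold
cyclic cover dual to $Y$. It is a surface of general type with
holomorphic Euler characteristic $m\chi(\mathcal{O}_X)\geq m$, so
$b_2^+(X^{(m)})\geq 2m-1$. Cut it open along one lift of $Y$ to obtain
a connected manifold $W$. By~\eqref{eq:Bplus},
$b_2^+(W)\geq 2m-1-b_2(Y)$, which is positive for large $m$. The
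surface $X^{(2m)}$ is a union of two copies of $W$. In one copy take an
arc joining the two boundary components, and transfer a neighborhood
of it to the other copy. Surfaces can be moved off an arc, so this
gives an essential splitting of $X^{(2m)}$ along $Y\#(-Y)$.

The condition $\HM(Y)=0$ says that $HF^-(Y,\spinct)$ is free over
$\F[U]$ for torsion $\spinct$, and that $\HFa(Y,\spinct)=0$ for all
other $\spinct$. By the K\"unneth formulas of~\cite{OSprop}, it
passes to connected sums. Hence $\HM(Y\#(-Y))=0$, contradicting the
first part of the proof.
\end{proof}

\section{The Existence of Splittings}
\label{sec:Existence}

We now construct essential splittings along the manifolds satisfying
Condition~(3). When $e\neq 0$ they come from Stein domains, by way
of~$(*)$.

Consider a Legendrian link with null-homologous components $L_i$ in
the standard contact $\#^{j}(S^1\times S^2)$, $j\geq 0$, with rational
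surgery coefficients $x_i<\tb(L_i)$. The surgered manifold bounds a
Stein domain $W$~\cite[Section~5]{Gompf}. To build $W$, one gives
$L_i$ the framing $\lfloor x_i\rfloor$ and links to it a chain of
unknots with framings at most $-2$, read off from the continued
fraction of $x_i$. Over $\mathbb{Q}$, the intersection form on the
orthogonal complement of these chains is given by the matrix $Q$ with
$Q_{ii}=x_i$ and $Q_{ij}=\mathrm{lk}(L_i,L_j)$. So $b_2^+(W)>0$ as
soon as the form $Q$ takes a positive value.

\begin{prop}
\label{prop:Stein}
If $Y=Y(g;b;r_1,\ldots,r_k)$ has $e>0$ and carries a horizontal
foliation, then it bounds a Stein domain with $b_2^+>0$.
\end{prop}

\begin{proof}
Normalize the invariants, and suppose first that $b\leq 2g-2$. The
bundle $Y(b,g)$ is $b$-surgery on a null-homologous Legendrian knot in
$\#^{2g}(S^1\times S^2)$ with $\tb=2g-1$, whose meridians are
fibers~\cite{Gompf}. Add $k$ Legendrian meridians with $\tb=-1$ and
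coefficients $-1/r_i<-1$. The resulting form has
$Q(1,r_1,\ldots,r_k)=b+\sum r_i=e>0$, as required.

By Theorem~\ref{thm:Foliations}, it remains to treat the case where
$g=0$, $b=-1$ and \eqref{eq:Realizable} holds. Choose a solution $a/m$
with $m$ minimal, and let $p'/p<q'/q$ be its Farey parents, so that
$p+q=m$ and $pq'-p'q=1$. If $r_1<p'/p$, then $p'/p$ would be a
solution of~\eqref{eq:Realizable} with a smaller denominator. The same
would be true of $q'/q$ if $q'/q<1-r_2$. Therefore
\begin{equation}
\label{eq:Farey}
\frac{p'}{p}\leq r_1<\frac am<1-r_2\leq\frac{q'}{q}.
\end{equation}

A manifold $Y(0;-1;t_1,t_2)$ is a union of two fibered solid tori. On
their common boundary, use coordinates in which the class
$(\alpha,\beta)$ has slope $\beta/\alpha$, the fiber is $f=(0,1)$, and
the two meridians have slopes $t_1$ and $1-t_2$. Take the meridians to
be $m_1=(p,p')$ and $m_2=(q,q')$. The manifold is then $S^3$, fibered
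with Euler number $-1/pq$, and $f=pm_2-qm_1$. Its regular fibers are
positive $(p,q)$ torus knots. The cores $L_1,L_2$ of the solid tori
form a Hopf link, with meridian-longitude pairs $(-m_1,m_2)$ and
$(m_2,-m_1)$.

By~\eqref{eq:Farey}, the slope $r_1$ is represented by $Am_1+Bm_2$
with $A>B\geq 0$. So changing $t_1$ to $r_1$ is a surgery on $L_1$
with coefficient $x_1=-A/B<-1$, or no surgery at all if $B=0$.
Likewise, changing $t_2$ to $r_2$ is a surgery on $L_2$ with
$x_2<-1$, or no surgery. We erase a core on which no surgery is done.
To obtain $Y$, we also do surgery on regular fibers $L_3,\ldots,L_k$,
with coefficients $x_i=pq-1/r_i$.

Realize $L_1\cup L_2$ as the Legendrian Hopf link in which both
components have $\tb=-1$. The boundary of a small standard
neighborhood of $L_1$ is a convex torus with two dividing curves, of
slope $-1$ with respect to the meridian and longitude. By Giroux
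flexibility (see~\cite{Honda}), we may take $L_3,\ldots,L_k$ to be
Legendrian ruling curves on this torus. Each meets each dividing curve
$p+q$ times, so by~\eqref{eq:Realizable},
$$\tb(L_i)=pq-(p+q)=pq-m>x_i.$$
Thus the surgery diagram defines a Stein domain bounded by $Y$.

Finally we examine $Q$. The block belonging to the cores is negative
definite. The form on its orthogonal complement is the rational
linking matrix of $L_3,\ldots,L_k$ in the lens space
$Y(0;-1;r_1,r_2)$. This lens space has Euler number $-D$, where
$D=1-r_1-r_2>0$, so two regular fibers in it have linking number
$1/D$. The form is therefore
$$\frac1D\Bigl(\sum_{i\geq 3}v_i\Bigr)^2
-\sum_{i\geq 3}\frac{v_i^2}{r_i}.$$
Put $v_i=r_i$ and $R=\sum_{i\geq 3}r_i$. The value is
$R(R-D)/D=Re/D>0$.
\end{proof}

\begin{prop}
\label{prop:Periodic}
Let $\phi$ be a periodic, orientation-preserving diffeomorphism of a
closed surface $F$ of genus at least two. Then some minimal surface of
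general type splits essentially along the mapping torus of $\phi$.
\end{prop}

\begin{proof}
Give $F$ a complex structure invariant under the finite group
$G=\langle\phi\rangle$. Let $B$ be a Riemann surface of genus two,
divided by a curve $\gamma$ into pieces $B_1,B_2$ of genus one. In
each $B_i$ choose a point $z_i$, and a one-holed torus $T_i$ which
misses it. Then
$$H_1(B-\{z_1,z_2\})=H_1(T_1)\oplus H_1(T_2)\oplus\Z\gamma.$$
The homomorphism to $G$ which kills $H_1(T_i)$ and sends $\gamma$ to
$\phi$ defines a branched cover $C\rightarrow B$. Resolving the
singularities of $(F\times C)/G$ gives a projective surface fibered
over $B$ with general fiber $F$. Both genera are at least two, so this
surface is of general type~\cite[Section~III.18]{BHPV}. All its
rational curves lie over $z_1$ and $z_2$, so passing to the minimal
model changes nothing over $B-\{z_1,z_2\}$.

The preimage of $\gamma$ is the mapping torus of $\phi^{\pm1}$, and it
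separates. The side lying over $B_i$ contains $F\times T_i$. It
therefore contains two tori of square zero meeting transversely once,
and so has $b_2^+>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Seifert}]
Clearly (2) implies (1). Proposition~\ref{prop:Obstruction} shows that
(1) implies (4), and Theorem~\ref{thm:Vanishing} shows that (4)
implies (3). Assume (3), and orient $Y$ so that $e\geq 0$. If $e>0$,
then (2) follows from Proposition~\ref{prop:Stein} and $(*)$. If
$e=0$, then $Y$ is the mapping torus of a periodic map of a surface
covering the base orbifold. This surface has genus at least two, so
(2) follows from Proposition~\ref{prop:Periodic}. The last assertion
of the theorem follows from Proposition~\ref{prop:Obstruction}.
\end{proof}

\section{The Rigidity Theorem}
\label{sec:Rigidity}

When $\HM(Y)$ is one-dimensional, the pairing in~\eqref{eq:Pairing} is
a product of two numbers, one from each side. A basic structure can
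then be conjugated on one side only. Since a minimal surface of
general type has just two basic structures, this restricts its
splittings.

We will use the following theorem of Bauer~\cite{Bauer} and
Li~\cite{Li}, which extends a result of Morgan and Szab\'o~\cite{MS}:
{\em if a closed four-manifold $Z$ with $b_2^+>1$ has a basic
structure $\spinc$ with $c_1(\spinc)=0$, then $b_2^+(Z)\leq 3$.} Such
a manifold has $2\chi+3\sigma=0$, and hence also
\begin{equation}
\label{eq:Euler}
\chi(Z)=6\bigl(1-b_1(Z)+b_2^+(Z)\bigr)\leq 24.
\end{equation}

\begin{theorem}
\label{thm:Rigidity}
Let $X=X_1\#_YX_2$ be an essential splitting of a minimal surface of
general type, along any three-manifold with $\dim\HM(Y)\leq 1$. Then
$K_X|_{X_i}=0$ for some $i\in\{1,2\}$.

Suppose in addition that the $K3$ surface has an essential splitting
$M_1\#_YM_2$, with $\partial M_1\cong\partial X_1$ as oriented
manifolds. Then for this $i$,
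$$b_2^+(X_i)\leq 3-b_2^+(M_{3-i})\qquad\text{and}\qquad
\chi(X_i)\leq\chi(M_i).$$
\end{theorem}

\begin{proof}
Let $\spinc$ be the canonical $\SpinC$ structure of $X$, and put
$\spinc_j=\spinc|_{X_j}$. The structures $\spinc$ and $\bar\spinc$ lie
in different orbits of $\delta H^1(Y;\Z)$, because their difference
has positive square. So~\eqref{eq:Pairing} gives
$$\langle\psi(X_1,\spinc_1),\psi(X_2,\spinc_2)\rangle
=\langle\psi(X_1,\bar\spinc_1),\psi(X_2,\bar\spinc_2)\rangle=1.$$
All four relative invariants are therefore non-zero, and
$\HM(\pm Y)\cong\F$. Any two non-zero elements of these groups pair to
$1$. In particular,
$$\langle\psi(X_1,\spinc_1),\psi(X_2,\bar\spinc_2)\rangle=1.$$
By~\eqref{eq:Pairing} again, some basic structure on $X$ restricts to
$\spinc_1$ on $X_1$ and to $\bar\spinc_2$ on $X_2$. If it is $\spinc$,
then $\spinc_2=\bar\spinc_2$. If it is $\bar\spinc$, then
$\spinc_1=\bar\spinc_1$. A $\SpinC$ structure differs from its
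conjugate by its first Chern class, so $K_X|_{X_i}=0$ for some $i$.

For the second statement, we may take $i=1$ by symmetry. The $\SpinC$
structure $\spincu$ on $K3$ with $c_1=0$ is its only basic structure.
By~\eqref{eq:Pairing}, its restriction $\spincu_2$ to $M_2$ has
$\psi(M_2,\spincu_2)\neq 0$. Form the closed manifold
$$Z=X_1\#_YM_2,$$
and let $S$ be the finite set of basic structures on $Z$ which
restrict to $\spinc_1$ and $\spincu_2$. The splitting of $Z$ is
essential and both relative invariants are non-zero, so $S$ has an odd
number of elements. Since $\spinc_1$ and $\spincu_2$ are
self-conjugate, conjugation is an involution of $S$. It must have a
fixed point, which is a basic structure with $c_1=0$. The theorem of
Bauer and Li, with~\eqref{eq:Bplus} and~\eqref{eq:Euler}, now gives
$$b_2^+(X_1)+b_2^+(M_2)\leq 3,\qquad
\chi(X_1)+\chi(M_2)\leq 24=\chi(M_1)+\chi(M_2),$$
as claimed.
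\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Borderline}]
By Proposition~\ref{prop:Bundles}, $\dim\HM(Y)\leq 1$. Let $M_1$ be a
tubular neighborhood of a smooth curve of genus $g$ in a $K3$ surface,
and let $M_2$ be its complement. The curve has square $2g-2$, so
$\partial M_1=Y$, and
$$b_2^+(M_1)=1,\quad\chi(M_1)=2-2g,\qquad
b_2^+(M_2)=2,\quad\chi(M_2)=2g+22.$$
Theorem~\ref{thm:Rigidity} gives the two alternatives. The last
assertion follows from these when $|n|=2g-2$, and from
Theorem~\ref{thm:Seifert} when $|n|>2g-2$.
\end{proof}

\subsection{Final Remarks}

For $g\geq 2$, let $\beta(n,g)$ be the supremum of
$\min(b_2^+(X_1),b_2^+(X_2))$ over all splittings of minimal surfaces
of general type along $Y(n,g)$. The theorem of~\cite{OS}, together
with Theorems~\ref{thm:Borderline} and~\ref{thm:Examples}, gives
$$\beta(n,g)=
\begin{cases}
0&\text{if }|n|\geq 2g-1,\\
2&\text{if }|n|=2g-2,\\
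\infty&\text{if }|n|\leq 2g-4.
\end{cases}$$

Two questions are not settled here. The first is the value of $\beta$
when $|n|=2g-3$. In that case the reduced Floer homology is no longer
one-dimensional, and the long factorizations of~\cite{BMV} do not
exist. The second is whether the bound $b_2^+\leq 2$ in
Theorem~\ref{thm:Borderline} holds for non-minimal surfaces. An
exceptional class may then be supported on the side $X_i$, in which
case the manifold $Z$ above is not spin and the theorem of Bauer and
Li does not apply.

\end{document}
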